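\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}

\newtheorem{Pro}{Proposition}[subsection]
\newtheorem{Le}[Pro]{Lemma}
\newtheorem{Th}[Pro]{Theorem}
\theoremstyle{definition}
\newtheorem{De}[Pro]{Definition}
\theoremstyle{remark}
\newtheorem{Exm}[Pro]{Example}
\newtheorem{Rem}[Pro]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathbb D}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\sP}{\mathscr P}
\newcommand{\sV}{\mathscr V}
\newcommand{\es}{\mathfrak S}
\newcommand{\f}{\mathbf f}
\newcommand{\g}{\mathbf g}
\newcommand{\h}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bt}{\mathbf t}
\newcommand{\ox}{\otimes}
\newcommand{\lot}{\mathbin{\otimes_\ell}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}
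\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pair}{Pair}

\begin{document}
\title[Polynomial and coherent functors by presentations]
{Comparing polynomial and coherent functors\\ by lifting presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the comparison between coherent
functors and strict polynomial functors due to Franjou and Pirashvili
\cite{FP}. The recollement and its compatibility with tensor products are both
obtained from presentations.
\end{abstract}
\maketitle

\section{Introduction}

Schur's theory passes from symmetric groups to general linear groups through
the tensor power $V^{\ox n}$, on which both act. Green \cite{green} recast
this passage in the language of Auslander \cite{aus}: a linear functor $\f$ on
representations of the symmetric group $\es_n$ produces a module
$\f(V^{\ox n})$ over the Schur algebra. When $V$ varies, these modules form a
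strict polynomial functor $j^*\f$, as defined by Friedlander and Suslin
\cite{FS}.

Prompted by the cohomology computations of Cha\l upnik \cite{chal}, Franjou
and Pirashvili studied $j^*$ on coherent, that is finitely presented,
functors. Their main result is that $j^*$ is the quotient functor of a
recollement \cite[\S 3.2]{FP}. They complete it by lifting the tensor product
of polynomial functors to coherent functors \cite[Theorem 3.3.1]{FP}. We prove
both results in full, as Theorems \ref{main} and \ref{tensor}.

\par\medskip
The original proof constructs the adjoints of $j^*$ among all functors, and
then shows that their values are coherent. This uses the injective
cogenerators $S^\lambda$ of the category $\sP_n$ of strict polynomial functors
of degree $n$, and the computation of maps into them from \cite{FS}. The
lifted tensor product is built in stages, from derived functors, external
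products and induction of coherent functors.

The shortest later route that we know goes through Ogawa's recollement for a
functorially finite subcategory of a dualizing variety \cite{ogawa}; see also
\cite{AHK}. Ogawa likewise starts with all functors, and he descends to
finitely presented ones by means of approximations and of the duality theorems
of Auslander--Reiten and Auslander--Smal\o. To apply his result, one must
still identify $\sP_n$ with the finitely presented functors on Young modules,
which is a form of \cite[Theorem 3.2]{FS}; compare \cite{ES}. The monoidal
structure can be drawn from Day's theory of convolution \cite{day}, or from
the multilinear universal property of Freyd categories proved by Bies and
Posur \cite{BP}. It then remains to compare it with the tensor product of
polynomial functors.

\par\medskip
Here, one elementary statement, Proposition \ref{key}, replaces the structure
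theory of $\sP_n$ and the descent to coherent functors. A strict polynomial
functor has a presentation by a finite matrix of equivariant endomorphisms of
$(\K^n)^{\ox n}$. The same matrix presents a coherent functor, and the Yoneda
lemma shows that this functor is the value of the left adjoint $j_!$. Thus the
existence of $j_!$, the coherence of its values and the invertibility of the
unit come in a single step. So does a description of its image: it consists of
the functors presented by Young permutation modules. The special values of the
adjoints can then be read off, and the compatibility of $j_!$ with tensor
products follows from that of $j^*$, naturality included. We use only the
Yoneda lemma, formal properties of adjoints, and basic facts about induced
representations. No theorem on coherent or polynomial functors is quoted.

The tools are classical, and our contribution is this shorter deduction.
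Working with presentations, as in Section \ref{coherent}, goes back to
Auslander \cite{aus} and Freyd \cite{freyd}. Lemma \ref{words} is the usual
weight decomposition, which also underlies \cite[Theorem 3.2]{FS}. Duality
exchanges the two adjoints in \cite{FP} and \cite{ogawa} as it does here. The
universal property of our product is Day's, and its presentation appears in
\cite{BP}. The isomorphism \eqref{twice} and the formal Lemma \ref{formal} are
proved as in \cite{FP}.

\par\medskip
Section \ref{coherent} contains the little we need about coherent functors.
Section \ref{comparison} establishes the recollement, and Section
\ref{products} treats tensor products. The vocabulary of recollements is
collected in an appendix. We do not revisit the applications in \cite{FP} to
functor cohomology and to composition.

\par\medskip
{\sc Notations.} The ground field $\K$ is arbitrary. We write $\sV$ for the
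category of finite-dimensional vector spaces and ${}_G\sV$ for that of
finite-dimensional representations of a finite group $G$. The dual of $X$ is
$X^\vee$, and $M\ox_GX$ is the space of coinvariants of $M\ox X$.

\section{Coherent functors}\label{coherent}

\subsection{Presentations}
The $\K$-linear functors ${}_G\sV\to\sV$ form an abelian category $\sA(G)$, in
which exactness is tested objectwise. It contains the functors
\[
\h_M=\Hom_G(M,-)\qquad\text{and}\qquad \bt_M=M\ox_G-.
\]
The Yoneda lemma gives $\Hom(\h_M,\bk)=\bk(M)$. Hence $\h_M$ is projective,
and every morphism $\h_{M'}\to\h_M$ equals $\h_\alpha$ for some
$\alpha:M\to M'$.

\begin{De}
For $\alpha:M\to M'$ in ${}_G\sV$, put $[\alpha]=\Cok\h_\alpha$. The functors
isomorphic to some $[\alpha]$ are called \emph{coherent}. They form a full
subcategory $\sC(G)$ of $\sA(G)$.
\end{De}

By left exactness of $\Hom$, we have, naturally in $\bk\in\sA(G)$:
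\begin{equation}\label{yoneda}
\Hom([\alpha],\bk)=\Ker\bigl(\bk(\alpha):\bk(M)\to\bk(M')\bigr).
\end{equation}

\subsection{Kernels and duality}
The formula $(\D\f)(X)=\f(X^\vee)^\vee$ defines an exact contravariant
involution of $\sA(G)$. Since $\Hom_G(M,X^\vee)$ and $(M\ox_GX)^\vee$ are both
the space of invariant bilinear forms on $M\times X$, we have
$\D\h_M\cong\bt_M$.

\begin{Le}\label{abelian}
Each $\bt_M$ is isomorphic to $[\alpha]$ for a map $\alpha$ between free
modules. The subcategory $\sC(G)$ is closed under finite sums, cokernels,
kernels and $\D$. In particular, it is abelian.
\end{Le}

\begin{proof}
Both $\bt_{\K[G]}$ and $\h_{\K[G]}$ are the forgetful functor. A free
presentation of $M$ therefore gives an exact sequence
$\h_{\K[G]}^b\to\h_{\K[G]}^a\to\bt_M\to0$, which proves the first assertion.

Closure under sums is clear. Let $\phi:\f\to\g$ be a morphism, where
$\f=\Cok(\bp_1\to\bp_0)$ and $\g=\Cok(\bq_1\to\bq_0)$ with $\bp_i$, $\bq_i$
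representable. Lift $\phi$ to $\bp_0\to\bq_0$. Then
\begin{align*}
\Cok\phi&=\Cok(\bp_0\oplus\bq_1\to\bq_0),\\
\Ker\phi&=\Cok(\bp_1\times_{\bq_0}\bq_1\to\bp_0\times_{\bq_0}\bq_1).
\end{align*}
For the second formula, note that the class of $x\in\bp_0(X)$ is killed by
$\phi$ exactly when $x$ is the first entry of a pair in the fibre product, and
that this class is zero exactly when $x$ lifts to $\bp_1(X)$. A fibre product
of representable functors is represented by a pushout of modules, so both
functors are coherent. Finally, $\D[\alpha]\cong\Ker(\bt_M\to\bt_{M'})$ is
coherent by what precedes.
\end{proof}

\section{Application to strict polynomial functors}

\subsection{Polynomial functors and Young permutation modules}
Fix $n\geq0$, and put $\sA_n=\sA(\es_n)$ and $\sC_n=\sC(\es_n)$. The category
$\Gamma^n\sV$ has the objects of $\sV$, and its morphisms from $V$ to $W$ are
the elements of
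\[
(\Hom(V,W)^{\ox n})^{\es_n}=\Hom_{\es_n}(V^{\ox n},W^{\ox n}).
\]
As in \cite[\S 3.1]{FP}, we define $\sP_n$ as the category of $\K$-linear
functors $\Gamma^n\sV\to\sV$. Its duality is $(\D F)(V)=F(V^\vee)^\vee$. The
functor
\[
j^*:\sA_n\to\sP_n,\qquad (j^*\f)(V)=\f(V^{\ox n}),
\]
is exact. It commutes with $\D$, because
$(V^\vee)^{\ox n}\cong(V^{\ox n})^\vee$.

For a partition $\lambda$ of $n$, with Young subgroup $\es_\lambda$, put
$M^\lambda=\K[\es_n/\es_\lambda]$.

\begin{De}
A \emph{Young permutation module} is a finite direct sum of modules
$M^\lambda$. A functor is \emph{Young-presented} if it is isomorphic to
$[\alpha]$ for a map $\alpha$ between Young permutation modules.
\end{De}

\begin{Le}\label{words}
Every $V^{\ox n}$ is a Young permutation module, and every $M^\lambda$ is a
direct summand of $E=(\K^n)^{\ox n}$.
\end{Le}

\begin{proof}
The words of length $n$ in a basis of $V$ form a basis of $V^{\ox n}$,
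permuted by $\es_n$. The orbit of a word spans a copy of $M^\lambda$, where
$\lambda$ lists the multiplicities of its letters. With $n$ letters available,
every $\lambda$ occurs.
\end{proof}

\subsection{The comparison with coherent functors}\label{comparison}
The rest of this subsection depends on the following statement.

\begin{Pro}\label{key}
\begin{enumerate}
\item[(i)] If $\f$ is Young-presented, then for every $\bk$ in $\sA_n$ the map
\[
j^*:\Hom_{\sA_n}(\f,\bk)\to\Hom_{\sP_n}(j^*\f,j^*\bk)
\]
is bijective.
\item[(ii)] Every $F$ in $\sP_n$ is isomorphic to $j^*\f$ for a
Young-presented $\f$.
\end{enumerate}
\end{Pro}

\begin{proof}
By the definition of $\Gamma^n\sV$, the functor $P=j^*\h_E$ is represented by
the object $\K^n$.

(i) For $\f=\h_E$, evaluation at $1_E$ identifies both sides with $\bk(E)$.
As functors of $\f$, both sides are additive and turn cokernels into kernels.
So bijectivity passes to the summands $\h_{M^\lambda}$ of $\h_E$, to their
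finite sums, and to cokernels of maps between these sums.

(ii) A basis of $F(\K^n)$ defines a morphism $P^a\to F$ whose cokernel
vanishes at $\K^n$. By Lemma \ref{words}, the identity of any object of
$\Gamma^n\sV$ is a sum of morphisms factoring through $\K^n$. The cokernel,
being a linear functor, is therefore zero. The same argument applied to the
kernel gives an exact sequence
\[
P^b\to P^a\to F\to0 .
\]
By (i), its first arrow is $j^*\h_\alpha$ for some $\alpha:E^a\to E^b$. Hence
$F\cong j^*[\alpha]$.
\end{proof}

Let $\sC_n^{\sf Y}$ consist of the coherent functors that vanish on every
$M^\lambda$.

\begin{Th}\label{main}
\begin{enumerate}
\item[(i)] The functor $j^*:\sA_n\to\sP_n$ has a left adjoint $j_!$ and a
right adjoint $j_*=\D j_!\D$. Both take coherent values. The unit
$\Id\to j^*j_!$ and the counit $j^*j_*\to\Id$ are invertible.
\item[(ii)] The counit $j_!j^*\f\to\f$ is invertible exactly when $\f$ is
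Young-presented. The unit $\f\to j_*j^*\f$ is invertible exactly when $\D\f$
is Young-presented.
\item[(iii)] There are natural isomorphisms
\[
(j_*F)(M)\cong\Hom_{\sP_n}(j^*\h_M,F),\qquad
(j_!F)(M)^\vee\cong\Hom_{\sP_n}(F,j^*\bt_{M^\vee}).
\]
\item[(iv)] These functors belong to a recollement of abelian categories
\[
\xymatrix{
\sC_n^{\sf Y}\ar[rr]|{\ i_*\,}
&&\sC_n\ar@/^3ex/[ll]^{i^!}\ar@/_3ex/[ll]_{i^*}\ar[rr]|{\ j^*\,}
&&\sP_n.\ar@/^3ex/[ll]^{j_*}\ar@/_3ex/[ll]_{j_!}}
\]
\end{enumerate}
\end{Th}

\begin{proof}
(i) For each $F$, Proposition \ref{key} provides a Young-presented functor
$j_!F$ and an isomorphism $\eta_F:F\to j^*j_!F$, and it shows that
\[
\Hom(j_!F,\bk)\to\Hom(F,j^*\bk),\qquad\phi\mapsto j^*\phi\circ\eta_F,
\]
is bijective for all $\bk$. In other words, $\eta_F$ is a universal arrow. So
$j_!$ extends uniquely to a left adjoint of $j^*$ with unit $\eta$. Since $\D$
commutes with $j^*$, the conjugate $\D j_!\D$ is a right adjoint, with counit
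dual to $\eta$. Its values are coherent by Lemma \ref{abelian}.

(ii) If $\f$ is Young-presented, the identity of $j^*\f$ is also a universal
arrow, by Proposition \ref{key}(i). The counit compares two universal arrows,
so it is invertible. Conversely, every value of $j_!$ is Young-presented. The
second assertion is dual.

(iii) We have $(j_*F)(M)=\Hom(\h_M,j_*F)\cong\Hom(j^*\h_M,F)$. It follows that
\[
(j_!F)(M)^\vee\cong(j_*\D F)(M^\vee)\cong\Hom(j^*\h_{M^\vee},\D F)
\cong\Hom(F,j^*\bt_{M^\vee}).
\]

(iv) By Lemma \ref{words}, the kernel of $j^*$ on $\sC_n$ is $\sC_n^{\sf Y}$.
Apply (i) and Lemma \ref{formal}.
\end{proof}

The complements to the recollement in \cite[\S 3.2]{FP} now need no
computation. The tensor products of divided powers and of symmetric powers are
$\Gamma^\lambda=j^*\h_{M^\lambda}$ and $S^\lambda=j^*\bt_{M^\lambda}$.

\begin{Pro}\label{values}
For every partition $\lambda$ of $n$ and every $M$ in ${}_{\es_n}\sV$:
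\[
j_!\Gamma^\lambda\cong\h_{M^\lambda},\quad
j_*S^\lambda\cong\bt_{M^\lambda},\quad
j_!j^*\bt_M\cong\bt_M,\quad
j_*j^*\h_M\cong\h_M .
\]
The norm $j_!F\to j_*F$ is invertible when $F$ is projective or injective.
\end{Pro}

\begin{proof}
The functor $\h_{M^\lambda}$ is Young-presented. So is $\bt_M$, by Lemma
\ref{abelian}, since $\K[\es_n]=M^{(1,\dots,1)}$. Theorem \ref{main}(ii) gives
the four isomorphisms. The norm at $j^*\f$ is the composite
$j_!j^*\f\to\f\to j_*j^*\f$, so it is invertible for $\f=\h_E$ and for
$\f=\bt_E$. By the proof of Proposition \ref{key}, every projective is a
summand of some $(j^*\h_E)^a$. Dually, every injective is a summand of some
$(j^*\bt_E)^a$.
\end{proof}

\begin{Rem}
This also gives the compatibility with the Schur functor $c^*=\Hom(T^n,-)$,
where $T^n=j^*\h_{\K[\es_n]}$ is the tensor power. Proposition \ref{key}(i)
yields $c^*j^*\f\cong\f(\K[\es_n])$. For the functors $c_!M=j^*\bt_M$ and
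$c_*M=j^*\h_{M^\vee}$, Proposition \ref{values} reads $j_!c_!M\cong\bt_M$ and
$j_*c_*M\cong\h_{M^\vee}$.
\end{Rem}

\begin{Exm}
In characteristic $p$, let $\alpha:\K\to\K[\es_p]$ send $1$ to the sum of the
group elements. Then $[\alpha]$ is the Tate cohomology functor
$\hat{\mathrm H}^0(\es_p,-)$, and $j^*[\alpha]$ is the Frobenius twist
$I^{(1)}$. Since $[\alpha]$ is Young-presented,
$j_!I^{(1)}\cong\hat{\mathrm H}^0(\es_p,-)$, as found in \cite{FP}.
\end{Exm}

\subsection{Lifting the tensor product}\label{products}
For $X$ in ${}_{\es_m}\sV$ and $Y$ in ${}_{\es_n}\sV$, put
\[
X*Y=\Ind_{\es_m\times\es_n}^{\es_{m+n}}(X\ox Y),
\]
and write $x*y$ for the image of $x\ox y$ in $X*Y$. This is the usual
induction product. It is symmetric monoidal, with unit $\K$ in degree $0$.
For $F$ in $\sP_m$ and $G$ in $\sP_n$, the functor $F\ox G$ sends $V$ to
$F(V)\ox G(V)$. Morphisms act on it through the inclusion
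\[
\Hom_{\es_{m+n}}(V^{\ox m+n},W^{\ox m+n})\subset
\Hom_{\es_m}(V^{\ox m},W^{\ox m})\ox\Hom_{\es_n}(V^{\ox n},W^{\ox n}).
\]

Two products of $\f\in\sC_m$ and $\g\in\sC_n$ are considered in \cite{FP}. The
first is
\[
(\f\cdot\g)(Z)=\f(\g(Z)).
\]
Here $\g$ is applied to $Z$ viewed as an $\es_n$-module, and the commuting
action of $\es_m$ makes $\g(Z)$ an $\es_m$-module. This product is exact in
$\f$ and additive in $\g$.

For a vector space $W$, the map $W\ox\g(Y)\to\g(W\ox Y)$ given by
$w\ox b\mapsto\g(w\ox-)(b)$ is natural, and it is bijective by additivity.
Using this for $\f$ and for $\g$, we get isomorphisms, natural in all four
variables:
\begin{equation}\label{twice}
\f(X)\ox\g(Y)\cong\f(X\ox\g(Y))\cong\f(\g(X\ox Y)).
\end{equation}

We define the second product by a universal property. A \emph{pairing} of
functors $\f_1,\dots,\f_r$ into a functor $\bk$ is a family of linear maps
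\[
\f_1(X_1)\ox\dots\ox\f_r(X_r)\to\bk(X_1*\dots*X_r),
\]
natural in each $X_i$. Let $\Pair(\f_1,\dots,\f_r;\bk)$ be the space of
pairings. Write $\f=[\alpha]$ and $\g=[\beta]$, with $\alpha:M\to M'$ and
$\beta:N\to N'$. Applying \eqref{yoneda} in each variable gives
\[
\Pair(\f,\g;\bk)=\Ker\bk(\alpha*1)\cap\Ker\bk(1*\beta)\subset\bk(M*N).
\]
By \eqref{yoneda} again, the coherent functor
\begin{equation}\label{product}
\f\lot\g=\bigl[(\alpha*1,\,1*\beta):M*N\to(M'*N)\oplus(M*N')\bigr]
\end{equation}
satisfies, naturally in $\bk\in\sA_{m+n}$:
\begin{equation}\label{universal}
\Hom(\f\lot\g,\bk)\cong\Pair(\f,\g;\bk).
\end{equation}
By the Yoneda lemma, \eqref{universal} makes $\lot$ a bifunctor, independent
of the presentations, with $\h_M\lot\h_N\cong\h_{M*N}$ naturally in $M$ and
$N$. It is right exact in each variable, because $\Pair$ turns cokernels in
$\f$ or $\g$ into kernels.

\begin{Rem}
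This is the second product of \cite{FP}. Indeed their product, say $\ox'$, is
by construction right exact in each variable, with
$\h_X\ox'\h_Y\cong\h_{X*Y}$ naturally. Tensoring morphisms $\h_X\to\f$ and
$\h_Y\to\g$ defines a pairing into $\f\ox'\g$. The resulting natural map
$\f\lot\g\to\f\ox'\g$ is invertible on representable functors, hence on all
coherent functors.
\end{Rem}

\begin{Th}\label{tensor}
Let $\f\in\sC_m$, $\g\in\sC_n$, $F\in\sP_m$ and $G\in\sP_n$. All the maps
below are natural.
\begin{enumerate}
\item[(i)] $\h_M\lot\h_N\cong\h_{M*N}\cong\h_M\cdot\h_N$.
\item[(ii)] There is a map $\theta:\f\lot\g\to\f\cdot\g$, which is invertible
for projective $\g$.
\item[(iii)] The product $\lot$ makes $\bigoplus_{d\geq0}\sC_d$ a symmetric
monoidal category.
\item[(iv)] The product $\lot$ is right exact in each variable. It is
balanced, that is, exact in either variable when the other one is projective.
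\item[(v)] $j^*(\f\lot\g)\cong j^*(\f\cdot\g)\cong j^*\f\ox j^*\g$.
\item[(vi)] $j_!F\lot j_!G\cong j_!(F\ox G)$.
\end{enumerate}
\end{Th}

\begin{proof}
(i) The first isomorphism was noted above. The second is Frobenius
reciprocity:
\[
\Hom_{\es_{m+n}}(M*N,Z)\cong\Hom_{\es_m}(M,\Hom_{\es_n}(N,Z)).
\]

(ii) Follow \eqref{twice} by the map induced by $X\ox Y\to X*Y$. This is a
pairing of $\f,\g$ into $\f\cdot\g$, and it defines $\theta$. For $\f=\h_M$
and $\g=\h_N$, it sends $1_M\ox1_N$ to $x\mapsto(y\mapsto x*y)$, which
corresponds to $1_{M*N}$ under reciprocity. So in this case $\theta$ is the
isomorphism (i). The claim follows, since both products are right exact in
$\f$ and additive in $\g$, and a projective $\g$ is a summand of some $\h_N$.

(iii) The argument is the one for tensor products of modules. Take a pairing
into $\bk$, and fix its arguments outside two adjacent factors $\f,\g$. What
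remains is a pairing of $\f,\g$ into a functor $\bk(A*-*B)$, and it factors
uniquely through $\f\lot\g$. By uniqueness, the factorization is linear and
natural in the fixed arguments. Hence
\[
\Pair(\dots,\f\lot\g,\dots;\bk)\cong\Pair(\dots,\f,\g,\dots;\bk),
\]
and every bracketing of $\f_1\lot\cdots\lot\f_r$ represents
$\Pair(\f_1,\dots,\f_r;-)$. The symmetry of $*$ allows us to permute the
factors of a pairing. The Yoneda lemma allows us to delete a factor $\h_\K$ of
degree $0$, by evaluating at $1\in\h_\K(\K)$.

We thus obtain natural associativity, symmetry and unit isomorphisms. Write
$ab$ for the value of the universal pairing on $a\ox b$. Through the
corresponding isomorphisms for $*$, they are given by
\[
(ab)c\mapsto a(bc),\qquad ab\mapsto ba,\qquad 1a\mapsto a,\qquad a1\mapsto a.
\]
A morphism out of an iterated product is determined by its values on products
of elements. On these, each axiom of a symmetric monoidal category reduces to
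the same axiom for $*$.

(iv) Right exactness was noted above. For projective $\g$, (ii) identifies
$-\lot\g$ with the exact functor $-\cdot\g$. The other variable follows by
symmetry.

(v) The second isomorphism is \eqref{twice} with $X=V^{\ox m}$ and
$Y=V^{\ox n}$. It is natural on $\Gamma^{m+n}\sV$, because a morphism of that
category is a sum of tensor products of an $\es_m$-map with an $\es_n$-map. In
particular, $j^*(\f\cdot\g)$ is right exact in $\g$. So is $j^*(\f\lot\g)$.
The map $j^*\theta$ between them is invertible for representable $\g$ by (ii),
and hence for all $\g$.

(vi) Transitivity of induction gives
$M^\lambda*M^\mu\cong M^{\lambda\cup\mu}$, where $\lambda\cup\mu$ collects the
parts of $\lambda$ and $\mu$. So \eqref{product} shows that a product of
Young-presented functors is Young-presented. By Theorem \ref{main} and (v),
there are natural isomorphisms
\[
j_!F\lot j_!G\cong j_!j^*(j_!F\lot j_!G)
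\cong j_!(j^*j_!F\ox j^*j_!G)\cong j_!(F\ox G).\qedhere
\]
\end{proof}

\begin{Rem}
The functor $\f\cdot\g$ is also coherent, although this was not needed. Let
$\mathbf u=\h_{\K[\es_m]}$ be the forgetful functor. Then $\mathbf u\cdot\g$
is exact in $\g$, so it is coherent by (i). Each $\h_M$ is the kernel of a map
$\mathbf u^a\to\mathbf u^b$, and $\f$ is a cokernel of a map between such
functors. Exactness of $-\cdot\g$ and Lemma \ref{abelian} give the claim.
\end{Rem}

\appendix
\section{}
\subsection{Recollements}
A \emph{recollement} consists of a functor $j^*:\sA\to\sA''$ between abelian
categories, the inclusion $i_*:\sA'\to\sA$ of its kernel, and adjunctions
\[
j_!\dashv j^*\dashv j_*,\qquad i^*\dashv i_*\dashv i^!,
\]
such that $\Id\to j^*j_!$, $j^*j_*\to\Id$, $\Id\to i^!i_*$ and
$i^*i_*\to\Id$ are invertible. Its \emph{norm} is the unique morphism
$j_!F\to j_*F$ that $j^*$ sends to the identity of $F$, under these
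identifications. By the triangle identities, the norm at $j^*A$ is the
composite $j_!j^*A\to A\to j_*j^*A$.

\begin{Le}\label{formal}
Let $j^*:\sA\to\sA''$ be an exact functor with adjoints
$j_!\dashv j^*\dashv j_*$. If $\Id\to j^*j_!$ and $j^*j_*\to\Id$ are
invertible, then these functors belong to a recollement.
\end{Le}

\begin{proof}
The kernel $\sA'$ is abelian because $j^*$ is exact. Put
\[
i^*A=\Cok(j_!j^*A\to A),\qquad i^!A=\Ker(A\to j_*j^*A).
\]
By the triangle identities, $j^*$ inverts both arrows, so both objects lie in
$\sA'$. For $B$ in $\sA'$, adjunction gives
$\Hom(j_!j^*A,B)=0=\Hom(B,j_*j^*A)$. Therefore $\Hom(i^*A,B)=\Hom(A,B)$ and
$\Hom(B,i^!A)=\Hom(B,A)$. The last two invertibility conditions hold because
$i_*$ is fully faithful.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHK} J. Asadollahi, R. Hafezi \& M. H. Keshavarz.
{\it Auslander's formula for contravariantly finite subcategories}.
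arXiv:1701.00073.

\bibitem{aus} M. Auslander. {\it Coherent functors}. Proc. Conf. Categorical
Algebra (La Jolla, 1965), Springer (1966), 189--231.

\bibitem{BP} M. Bies \& S. Posur. {\it Tensor products of finitely presented
functors}. arXiv:1909.00172.

\bibitem{chal} M. Cha\l upnik. {\it Extensions of strict polynomial functors}.
Ann. Sci. \'Ecole Norm. Sup. (4) 38 (2005), 773--792.

\bibitem{day} B. Day. {\it On closed categories of functors}. Reports of the
Midwest Category Seminar IV, Lecture Notes in Math. 137, Springer (1970),
1--38.

\bibitem{ES} T. Ekedahl \& P. Salomonsson. {\it Strict polynomial functors and
multisets}. arXiv:math/0412287.

\bibitem{FP} V. Franjou \& T. Pirashvili. {\it Strict polynomial functors and
coherent functors}. Manuscripta Math. 127 (2008), 23--53; arXiv:math/0507384.

\bibitem{freyd} P. Freyd. {\it Representations in abelian categories}. Proc.
Conf. Categorical Algebra (La Jolla, 1965), Springer (1966), 95--120.

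\bibitem{FS} E. Friedlander \& A. Suslin. {\it Cohomology of finite group
schemes over a field}. Invent. Math. 127 (1997), 209--270.

\bibitem{green} J. A. Green. {\it On three functors of M. Auslander's}. Comm.
Algebra 15 (1987), 241--277.

\bibitem{ogawa} Y. Ogawa. {\it Recollements for dualizing $k$-varieties and
Auslander's formulas}. arXiv:1703.06224.

\end{thebibliography}
\end{document}
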